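\documentclass[onecolumn]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Lyapunov Exponents of Free Operators via the Cayley Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

\begin{quotation}
Kargin proved that a sequence of free identically distributed operators has
Lyapunov exponents, and that they are given by Voiculescu's $S$-transform. We
give a short proof of this theorem for arbitrary bounded operators, including
those with a kernel. A Cayley transform reduces the problem to the identity
$E[(ab)^k]=0$ for free centered $a$ and $b$, which is an instance of the
definition of freeness. The proof needs neither Voiculescu's multiplication
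theorem, nor an integral formula relating the logarithm to the $S$-transform,
nor the joint distribution of two free projections.
\end{quotation}

\section{Introduction}

Consider a linear system whose state is multiplied at time $i$ by an operator
$X_i$. After $n$ steps the state has been multiplied by $\Pi_n=X_n\cdots X_1$,
and the \emph{Lyapunov exponents} record how fast this product expands volumes
of various dimensions.

For random matrices, the theory goes back to Furstenberg and Kesten
\citep{fk60} and Oseledec \citep{oseledec}, and Newman \citep{newman} found the
limiting distribution of the exponents for large rotation-invariant matrices.
In \citep{kargin}, Kargin treated free operators. He took a projection $P_t$ of
trace $t$, free of the $X_i$, and showed that the limit
\[
F(t)=\lim_{n\to\infty}\frac1n\log\det(\Pi_nP_t)
\]
exists, where $\det$ is an extension of the Fuglede-Kadison determinant. His
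main theorem says that
\begin{equation}
F'(t)=-\tfrac12\log S_{X_1^*X_1}(-t)  \label{main}
\end{equation}
when $t$ is below the rank of $X_1$, and that $F$ is constant above the rank.

The proof in \citep{kargin} splits the determinant into $n$ one-step factors,
and relies on three further ingredients. The explicit distribution of two free
projections controls the kernels. An integral representation of the logarithm,
followed by several changes of variable, expresses each factor through the
inverse moment series of a compressed operator. Voiculescu's multiplication
theorem \citep{voiculescu} then identifies this series.

The aim of this paper is to replace all three ingredients by one
factorization. For a positive operator $Z$ and a projection $P$,
\begin{equation}
ZP+(I-P)=\tfrac12(I+Z)(I+CU),\qquad C=\frac{Z-I}{Z+I},\quad U=2P-I.
\label{cayley}
\end{equation}
The left side is block triangular, so its determinant is that of the
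compression of $Z$ to the range of $P$. If $Z$ is invertible, we can rescale it
so that $C$ and $U$ have the same trace. When $Z$ and $P$ are free, $C$ can
then be replaced by its trace without changing the determinant of $I+CU$. Up to
an elementary factor, the required scale is the $S$-transform. The resulting
formula also controls the kernels, because an operator with a non-zero
Fuglede-Kadison determinant is injective. Apart from basic facts about von
Neumann algebras and freeness, we quote only the two classical properties of
the determinant stated in (\ref{FK}) below.

The shortest earlier route to (\ref{main}) that we know follows \citep{kargin}
but takes the integral calculation from Haagerup and M\"oller \citep{hm}, who
proved that $\int\log x\,\mu(dx)=-\int_0^1\log S_\mu(-s)\,ds$. (See \citep{cmf}
for calculations of this kind with projected random matrices.) That route still
depends on all three ingredients. Tucci \citep{tucci} and Haagerup and M\"oller
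\citep{hm} also found the limit law of $(\Pi_n^*\Pi_n)^{1/2n}$, which
corresponds to a different definition of the exponents. Arizmendi and Johnston
\citep{aj} obtained a variational formula for the logarithmic potential of a
free compression from large deviations of random permutations. Our Proposition
\ref{compression} is a close relative of their formula and an integrated form
of (\ref{main}), so our contribution is its proof and not its statement.

Two ideas in the proof are borrowed. The splitting into one-step factors is
Kargin's. The device of choosing a parameter so that a resolvent becomes
centered comes from Haagerup's treatment of the $R$- and $S$-transforms
\citep{haagerup}. Products of centered free elements were later used to compute
determinants by Haagerup and Larsen \citep{hl}, and spectra by Lehner
\citep{lehner}.

Section \ref{sec_det} recalls the determinants, and Section
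\ref{sec_compression} contains the main calculation. Section \ref{sec_exist}
proves that the exponents exist, Section \ref{sec_S} derives (\ref{main}), and
Section \ref{sec_conclusion} comments on the multiplication theorem.

\section{Two extensions of the Fuglede-Kadison determinant}\label{sec_det}

All operators belong to a von Neumann algebra $\mathcal A$ with a faithful
normal tracial state $E$. We write $\mu_Y$ for the spectral probability measure
of a self-adjoint $Y$, and $P^\perp=I-P$ for a projection $P$. Let $L_T$ and
$R_T$ be the projections on the closure of the range of $T$ and on
$(\ker T)^\perp$. The polar decomposition $T=W|T|$ has $W^*W=R_T$ and
$WW^*=L_T$, so $E(L_T)=E(R_T)$. This number is the \emph{rank} of $T$.
Logarithms are allowed to equal $-\infty$.

\begin{definition}
For $T\in\mathcal A$, let
\[
\log\Delta(T)=\frac12\int_{[0,\infty)}\log x\;\mu_{T^*T}(dx),\qquad
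\log\det(T)=\frac12\int_{(0,\infty)}\log x\;\mu_{T^*T}(dx).
\]
\end{definition}

The first is the analytic extension of Fuglede and Kadison, which vanishes if
$T$ has a kernel. The second ignores the kernel, and is the one used in
\citep{luck} and \citep{kargin}. Directly from the definition,
\begin{equation}
\det(T)^2=\Delta(T^*T+R_T^\perp)=\Delta(|T|+R_T^\perp)^2.  \label{two}
\end{equation}
Also $\det(T^*)=\det(T)$, since $T^*T$ and $TT^*$ have the same moments.

We use the classical facts that for all $A,B\in\mathcal A$,
\begin{equation}
\Delta(AB)=\Delta(A)\Delta(B),\qquad \Delta(e^A)=e^{\operatorname{Re}E(A)}.
\label{FK}
\end{equation}
(See \citep{fk52}, and Section 3 of \citep{harpe} for algebras that are not
factors.) The second identity shows that
\begin{equation}
\log\Delta(I+T)=\operatorname{Re}\sum_{k\geq1}\frac{(-1)^{k-1}}{k}E(T^k)
\qquad\text{if }\|T\|<1\text{ or }T^2=0.  \label{series}
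\end{equation}
The first gives the following known product rule (compare Section 3.2 of
\citep{luck}).

\begin{lemma}\label{product}
If $R_A=L_B$, then $AB$ has the same rank as $B$, and
$\det(AB)=\det(A)\det(B)$.
\end{lemma}

\textbf{Proof:} Write $B=W|B|$ and $R=R_B$. Since $A$ is injective on the range
of $L_B$, we have $R_{AB}=R_{AW}=R$. Apply $\Delta$ to
\[
(AB)^*AB+R^\perp=(|B|+R^\perp)\,\big((AW)^*AW+R^\perp\big)\,(|B|+R^\perp).
\]
By (\ref{two}), $\det(AB)=\det(AW)\det(B)$. Finally, $\det(AW)=\det(A)$ because
$AW(AW)^*=AA^*$. QED.

\section{The determinant of a free compression}\label{sec_compression}

Recall that unital subalgebras are \emph{free} if $E(a_1\cdots a_k)=0$ whenever
each $a_j$ has trace zero and lies in one of the subalgebras, with neighbors
taken from different ones. Operators are called free if the von Neumann
algebras that they generate are free.

Let $H(t)=-t\log t-(1-t)\log(1-t)$, with $H(0)=H(1)=0$. For $Y\geq0$ and
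$t\in[0,1]$, define
\begin{equation}
\Phi_Y(t)=\inf_{z>0}\big\{E\log(I+zY)-t\log z\big\}-H(t).  \label{Phi}
\end{equation}
The derivative in $z$ of the expression in braces is $(\varphi(z)-t)/z$, where
\[
\varphi(z)=E\big[zY(I+zY)^{-1}\big].
\]
If $Y$ has rank $u>0$, then $\varphi$ is smooth, has a positive derivative, and
maps $(0,\infty)$ onto $(0,u)$. Hence, for $0<t<u$, the infimum is attained at
the point $z_t=\varphi^{-1}(t)$, which depends smoothly on $t$.

\begin{proposition}\label{compression}
Let $Y\geq0$, and let $P$ be a projection of trace $t$ which is free of $Y$.
Then
\[
\log\Delta(PYP+P^\perp)=\Phi_Y(t).
\]
\end{proposition}

Freeness enters the proof through the following lemma.

\begin{lemma}\label{mean}
Let $U$ be a self-adjoint unitary, and let $C$ be free of $U$ with $\|C\|<1$.
If $E(C)=E(U)=m$, then $\Delta(I+CU)=\Delta(I+mU)$.
\end{lemma}

\textbf{Proof:} Note that $|m|<1$. The operators
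\[
a=C-mI,\qquad b=U(I+mU)^{-1}=\frac{U-mI}{1-m^2}
\]
are free and have trace zero, so $E[(ab)^k]=0$ for all $k\geq1$. By
(\ref{series}), $\Delta(I+sab)=1$ for all small $s\in\mathbb C$. Put
$C_s=mI+sa$. Since
\[
I+C_sU=(I+sab)(I+mU),
\]
the function $g(s)=\log\Delta(I+C_sU)$ is constant near $0$. The set
$\{s\in\mathbb C:\|C_s\|<1\}$ is open and convex, and contains $0$ and $1$. On
this set, (\ref{series}) expresses $g$ as the real part of a locally uniformly
convergent series of polynomials in $s$. Thus $g$ is harmonic there, and so
$g(1)=g(0)$. QED.

\medskip

\textbf{Proof of Proposition \ref{compression}:} If $t=0$ or $t=1$, then $P=0$
or $P=I$, and the claim follows by letting $z\to0$ or $z\to\infty$ in
(\ref{Phi}). Let $0<t<1$, and suppose first that $Y$ is invertible. Put
$Z=z_tY$, and define $C$ and $U$ as in (\ref{cayley}). Then $\|C\|<1$, and
\[
E(C)=2\varphi(z_t)-1=2t-1=E(U).
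\]
With $N=P^\perp ZP$, direct multiplication gives
\[
(PZP+P^\perp)(I+N)=ZP+P^\perp=(I+Z)\cdot\tfrac12(I+CU).
\]
Here $\Delta(I+N)=1$ by (\ref{series}), because $N^2=0$ and $E(N)=0$. By Lemma
\ref{mean}, the last factor has the same determinant as
$\frac12(I+(2t-1)U)=tP+(1-t)P^\perp$, namely $e^{-H(t)}$. Taking $\log\Delta$
of both sides, we obtain
\[
t\log z_t+\log\Delta(PYP+P^\perp)=E\log(I+z_tY)-H(t),
\]
which is the claim.

For general $Y$, apply this to $Y+\varepsilon I$ and take the infimum over
$\varepsilon>0$. By monotone convergence, the left side of the proposition
becomes $\log\Delta(PYP+P^\perp)$. The right side becomes $\Phi_Y(t)$, since
the infima over $\varepsilon$ and $z$ commute. QED.

\begin{corollary}\label{position}
If $P$ and $R$ are free projections and $E(P)\leq E(R)$, then $R$ is injective
on the range of $P$, and $\det(RP)>0$.
\end{corollary}

\textbf{Proof:} Let $t=E(P)$. Since
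$E\log(I+zR)=E(R)\log(1+z)\geq t\log z$, Proposition \ref{compression} gives
$\Delta(PRP+P^\perp)\geq e^{-H(t)}>0$. Thus $PRP+P^\perp$ has no kernel, which
is the first claim. The second now follows from (\ref{two}). QED.

\section{Existence of Lyapunov exponents}\label{sec_exist}

Let $X_1,X_2,\ldots$ be free identically distributed operators. (We only use
that the $X_i^*X_i$ have the same spectral measure.) Put $Y=X_1^*X_1$, and let
$u=1-\mu_Y(\{0\})$ be the common rank of the $X_i$. For each $t\in[0,1]$, let
$P_t$ be a projection of trace $t$ which is free of the family $\{X_i\}$.

\begin{definition}[\citep{kargin}]
The \emph{integrated Lyapunov exponent} is
$F(t)=\lim_{n\to\infty}n^{-1}\log\det(\Pi_nP_t)$. The \emph{marginal Lyapunov
exponent} is $f(t)=F'(t)$.
\end{definition}

\begin{theorem}\label{existence}
For every $t\in[0,1]$ the limit $F(t)$ exists in $[-\infty,\infty)$, and
\[
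F(t)=\log\det(X_1P_r)=\tfrac12\Phi_Y(r),\qquad\text{where }r=\min\{t,u\}.
\]
\end{theorem}

\textbf{Remark:} The first equality is Theorem 1 of \citep{kargin}. In the
arXiv version of that theorem $u$ stands for the dimension of the kernel, and
the projection $P_u$ in its second case should read $P_{1-u}$.

\medskip

\textbf{Proof:} Let $T_0=P_t$, $T_n=\Pi_nP_t$, and $Q_n=L_{T_n}$. The
projection $Q_n$ lies in the von Neumann algebra generated by
$P_t,X_1,\ldots,X_n$, so it is free of $X_{n+1}$.

Suppose that $T_n$ has rank $r$. Since $r\leq u$, Corollary \ref{position}
shows that $R_{X_{n+1}}$, and hence $X_{n+1}$, is injective on the range of
$Q_n$. This means that $A=X_{n+1}Q_n$ has $R_A=Q_n$. By (\ref{two}) and
Proposition \ref{compression}, $\log\det(A)=\frac12\Phi_Y(r)$. Lemma
\ref{product}, applied to $T_{n+1}=AT_n$, now shows that $T_{n+1}$ has rank $r$
and that
\begin{equation}
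\log\det(T_{n+1})=\log\det(T_n)+\tfrac12\Phi_Y(r).  \label{step}
\end{equation}

If $t\leq u$, then $T_0$ has rank $r$ and $\det(T_0)=1$. So
$\log\det(T_n)=\frac n2\Phi_Y(t)$ for all $n$, which proves both equalities.

If $t>u$, let $R=R_{X_1}$ and use Corollary \ref{position} with the roles of
the projections exchanged. After taking adjoints, it gives $L_{RP_t}=R$ and
$\det(RP_t)>0$. By Lemma \ref{product}, $T_1=X_1(RP_t)$ has rank $u=r$, and
$\det(T_1)=\det(X_1)\det(RP_t)$. Moreover, by (\ref{Phi}),
\begin{equation}
\Phi_Y(u)+H(u)=\inf_{z>0}\int_{(0,\infty)}\log(x+z^{-1})\,\mu_Y(dx)
=2\log\det(X_1).  \label{endpoint}
\end{equation}
Iterating (\ref{step}) from $n=1$, we obtain
\[
\log\det(T_n)=\tfrac n2\Phi_Y(u)+\tfrac12H(u)+\log\det(RP_t).
\]
The last two terms are finite and do not depend on $n$. Hence
$F(t)=\frac12\Phi_Y(u)$, which equals $\log\det(X_1P_u)$ by the first case.
QED.

\section{The formula in terms of the $S$-transform}\label{sec_S}

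For $w\leq0$, let $\psi_Y(w)=E[wY(I-wY)^{-1}]$. This is the analytic
continuation of the moment series $\sum_{k\geq1}E(Y^k)w^k$. The $S$-transform
is defined on $(-u,0)$ by $S_Y(x)=(1+x^{-1})\psi_Y^{(-1)}(x)$, where
$\psi_Y^{(-1)}$ is the inverse function.

\begin{theorem}[Kargin]\label{marginal}
Let $X_i$ be free identically distributed bounded operators, let
$Y=X_1^*X_1$, and suppose that $u=1-\mu_Y(\{0\})>0$. Then
\[
f(t)=-\tfrac12\log S_Y(-t)\qquad\text{for }0<t<u.
\]
On $[u,1]$ the function $F$ is constant, so that $f(t)=0$ for $t>u$.
\end{theorem}

\textbf{Remark:} By (\ref{endpoint}), the constant is
$\log\det(X_1)-\frac12H(u)$. If $\det(X_1)=0$ it equals $-\infty$, and then the
assertion $f=0$, here as in \citep{kargin}, can only mean that $F$ is constant.

\medskip

\textbf{Proof:} The statement about $[u,1]$ is contained in Theorem
\ref{existence}. For $0<t<u$, that theorem gives
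\[
2F(t)=E\log(I+z_tY)-t\log z_t-H(t).
\]
Since $z_t$ is a critical point, the terms with $dz_t/dt$ cancel when we
differentiate, and
\[
2F'(t)=-\log z_t-H'(t)=-\log\Big(\frac{1-t}{t}\,z_t\Big).
\]
But $\psi_Y(-z_t)=-\varphi(z_t)=-t$, so $S_Y(-t)=\frac{1-t}{t}z_t$ by
definition. QED.

\medskip

\textbf{Example}

Let the $X_i$ be free projections of trace $u$. Then $\varphi(z)=uz/(1+z)$ and
$z_t=t/(u-t)$. Therefore $f(t)=\frac12\log\frac{u-t}{1-t}$ for $0<t<u$, and
$F(t)=-\frac12H(u)$ for $t\geq u$.

\section{Conclusion}\label{sec_conclusion}

We end by noting that the multiplication theorem for positive operators, which
is an input in \citep{kargin}, is a consequence of the argument above. Let
$Y_1$ and $Y_2$ be free positive operators of ranks $u_1,u_2>0$, and put
$X_i=Y_i^{1/2}$. After enlarging $\mathcal A$ by a free product, we may take
projections $P_t$ free of this pair. Let $0<t<\min\{u_1,u_2\}$. The proof of
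(\ref{step}) uses only the distribution of the operator applied at that step.
It shows that $X_2X_1$ is injective on the range of $P_t$ and that
\[
2\log\det(X_2X_1P_t)=\Phi_{Y_1}(t)+\Phi_{Y_2}(t).
\]
In particular, $X_1Y_2X_1$ has rank at least $\min\{u_1,u_2\}$. By Proposition
\ref{compression}, the left side equals $\Phi_{X_1Y_2X_1}(t)$. Differentiating
as in Theorem \ref{marginal}, we recover Voiculescu's formula
\[
S_{Y_1^{1/2}Y_2Y_1^{1/2}}(-t)=S_{Y_1}(-t)\,S_{Y_2}(-t).
\]

\end{document}
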